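\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{{\partial\mathbb{D}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ze}{\zeta}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

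\title[An $\ell^q$ Borg-Type Theorem]{An $\ell^q$ Borg-Type Theorem\\ for Arbitrary CMV Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Zinchenko proved that a reflectionless CMV operator whose spectrum is an arc has a geometric sequence of Verblunsky coefficients. We turn this into an inequality that needs neither hypothesis. For every $q\in[2,\infty]$, the $\ell^q$-norm of the local deviation from such a sequence is bounded by an integral of the reflection coefficient over the arc and a Lieb--Thirring sum over the spectrum outside it. The summability exponent and the powers of the distances and of the logarithm in this bound are optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our goal is to strengthen the Borg-type theorem for full-lattice CMV operators to an inequality, valid for all Verblunsky coefficients, which measures the failure of its conclusion in $\ell^q(\Z)$.

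We use the conventions of Gesztesy and Zinchenko \cite{GZ2}. Let $\D$ be the open unit disk and $\mu_0$ normalized Lebesgue measure on $\dD$. Given $\al=\{\al_k\}_{k\in\Z}\subset\D$, put $\rho_k=(1-|\al_k|^2)^{1/2}$ and let
$\left(\begin{smallmatrix}-\al_k&\rho_k\\ \rho_k&\ol{\al_k}\end{smallmatrix}\right)$
act on the coordinates $k-1,k$ of $\ell^2(\Z)$. The CMV operator is $U=VW$, where $V$ and $W$ are the direct sums of these matrices over even and odd $k$, respectively. In terms of its half-lattice Weyl--Titchmarsh functions $M_\pm$, we set
\begin{equation}\label{1.1}
r(\ze)=\bigg|\frac{M_+(\ze,k)+\ol{M_-(\ze,k)}}{M_+(\ze,k)-M_-(\ze,k)}\bigg|,\quad
\Lambda(\ze)=-\ln\big(1-r(\ze)^2\big)\quad\text{for a.e.\ }\ze\in\dD.
\end{equation}
The function $r$ is the modulus of the reflection coefficient. It is independent of $k$ and takes values in $[0,1]$, and $\al$ is reflectionless precisely when $r=0$ a.e.\ on $\sigma_{\rm ess}(U)$.

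Fix an arc $\Sigma=\{e^{i\theta}\,|\,\theta_0\le\theta\le\theta_1\}$, where $\theta_0<\theta_1\le\theta_0+2\pi$, and define
\begin{gather}
g=-e^{i(\theta_0+\theta_1)/2},\qquad a=\cos((\theta_1-\theta_0)/4),\notag\\
\ve_k=\big||\al_k|-a\big|+|\al_{k+1}-g\al_k|,\quad k\in\Z.\label{1.2}
\end{gather}

\begin{theorem}[{\cite{GZ1}, \cite[Theorem 1.1]{GZ2}}]\label{t1.1}
If $\al$ is reflectionless and $\sigma(U)=\Sigma$, then $\ve=0$, that is, $\al_k=\al_0g^k$ and $|\al_0|=a$.
\end{theorem}

The periodic case with $\Sigma=\dD$ is due to Simon \cite[Sect.\ 11.14]{Si}. Zinchenko \cite{Zi} treated matrix-valued coefficients, and Remling \cite{Re} proved a Jacobi analog in which the value of one coefficient replaces the hypothesis on the spectrum. Two kinds of stability results are well known for half-lattice operators. Rakhmanov-type theorems give $\ve_k\to0$ without a rate \cite{BL}, \cite{BRZ}. Sum rules of Killip--Simon type characterize square summable perturbations; see \cite{KS}, \cite{DKS} and, for arcs, \cite{GNR}. For $\Sigma=\dD$, Suragan \cite{Su} recently proved the sharp nonlinear Hausdorff--Young inequality. It runs in the opposite direction and bounds $\Lambda$ in terms of $\al\in\ell^p$, $1\le p\le2$.

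Section \ref{s2} treats the full circle by means of Suragan's observation that the steps of the Schur algorithm are orthogonal in a space of Dirichlet-space-valued functions. For a proper arc one has to open up the gap, and eigenvalues then destroy this orthogonality. Section \ref{s3} restores it locally, using a variant of the Szeg\H{o} mapping (cf.\ Damanik and Killip \cite{DK}) and of renormalized oscillation theory \cite{GST}. In Section \ref{s4} we let the eigenvalues assign a length scale to each site, in the spirit of Damanik and Remling \cite{DR}, and prove almost orthogonality across all sites and scales. Section \ref{s5} concerns half-lattice operators and optimality. Appendix \ref{A} contains the function theory we need.

Our main result is the following. Here $\delta(z)$ denotes the distance from $z$ to the set of endpoints of $\Sigma$.

\begin{theorem}\label{t1.2}
Let $\Sigma\ne\dD$. There is a constant $C$, depending only on $\Sigma$, such that for every $\al\subset\D$ and every $q\in[2,\infty]$, with $s=1/(q-1)$,
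\begin{equation}\label{1.3}
\|\ve\|_{\ell^q(\Z)}\le C\bigg(\int_\Sigma d\mu_0\,r^{1-s}\big(\delta^{1/2}\Lambda\big)^s\bigg)^{1/(1+s)}
+C\Big(\tr\big(\dist(U,\Sigma)^{q-1/2}\big)\Big)^{1/q}.
\end{equation}
For $q=\infty$ the integrand is $r$ and the last term is $C\|\dist(U,\Sigma)\|$.
\end{theorem}

The full circle is much simpler, and there one obtains the best constant. Put $b(t)=2t/(1+\sqrt{1-t^2})$, so that $t\le b(t)\le2t$ on $[0,1]$.

\begin{theorem}\label{t1.3}
For every $\al\subset\D$ and every $q\in[2,\infty]$, with $s=1/(q-1)$,
\begin{equation}\label{1.4}
\big\|\{b(|\al_k|)\}_k\big\|_{\ell^q(\Z)}\le\bigg(\int_\dD d\mu_0\,b(r)^{1-s}\Lambda^s\bigg)^{1/(1+s)},
\end{equation}
and the constant $1$ cannot be lowered.
\end{theorem}

\begin{corollary}\label{c1.4}
Let $\Sigma\ne\dD$, $0<s\le1$, and $q=1+1/s$. Let $d\mu=\mu'\,d\mu_0+d\mu_{\rm s}$ be a probability measure on $\dD$ with Verblunsky coefficients $\{\al_k\}_{k\ge1}$. If
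\[
\int_\Sigma d\mu_0\,\big(\delta^{1/2}|\ln\mu'|\big)^s<\infty\quad\text{and}\quad
\sum_{z\in\supp(\mu)\setminus\Sigma}\dist(z,\Sigma)^{q-1/2}<\infty,
\]
then $\sum_{k\ge1}\ve_k^q<\infty$.
\end{corollary}

Theorem \ref{t1.1} is the case in which the right-hand side of \eqref{1.3} or \eqref{1.4} vanishes. At $q=2$, \eqref{1.3} is the analog for arcs of one half of the Killip--Simon theorem, and at $q=\infty$ it is close in spirit to the trace formulas of \cite{GZ1}. The main point is the range $2<q<\infty$, where the entropy in the sum rules may be infinite and where we know of no earlier bound for a proper arc. By Theorem \ref{t5.1}, neither the exponent $q<\infty$ on the left of \eqref{1.3} nor any of the powers of $\delta$, $\Lambda$, and $\dist(U,\Sigma)$ can be improved. We do not determine the best constant in \eqref{1.3}.

\section{Schur Functions and the Case of the Full Circle}\label{s2}

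In this section we recall some facts from \cite{GZ2}, prove an interpolation lemma, and deduce Theorem \ref{t1.3}. The distance $\varrho$, the Dirichlet space $\cD$, and the radius $\rad$ are defined in Appendix \ref{A}.

For $k\in\Z$ let
\[
T_k(w)=\frac{w-\ol{\al_k}}{1-\al_kw},\quad \tau_k(z,w)=zT_k(w),\quad
\wh\tau_k(z,w)=\frac{zw+\al_k}{1+\ol{\al_k}zw}.
\]
Compositions, inverses, and Dirichlet norms always refer to the second variable. For $k<l$ put $\tau_{k,l}=\tau_{k+1}\circ\dots\circ\tau_l$ and $\wh\tau_{k,l}=\wh\tau_l\circ\dots\circ\wh\tau_{k+1}$. Then $\wh\tau_{k,l}(z,w)=1/\tau_{k,l}^{-1}(z,1/w)$ for $z\ne0$. By \cite[Sects.\ 2, 3]{GZ2}, the functions
\[
\phi_k=\frac{M_+(\cdot,k)-1}{M_+(\cdot,k)+1},\qquad \psi_k=\frac{M_-(\cdot,k)+1}{M_-(\cdot,k)-1},
\]
called $\Phi_+$ and $1/\Phi_-$ there, are Schur functions and satisfy
\begin{gather}
\phi_k(z)=\tau_{k,l}(z,\phi_l(z)),\qquad \psi_l(z)=\wh\tau_{k,l}(z,\psi_k(z)),\quad k<l,\label{2.1}\\
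\big((U+z)(U-z)^{-1}\big)(k,k)=\frac{1+\phi_k(z)\psi_k(z)}{1-\phi_k(z)\psi_k(z)}.\label{2.2}
\end{gather}
In particular, $\phi_k(0)=0$ and $\psi_k(0)=\al_k$. Since $\rad\tau_{k,l}(z,\cdot)\le|z|^{l-k}$, no other Schur functions satisfy \eqref{2.1}.

For $\ze\in\dD$, the map $\tau_{k,l}(\ze,\cdot)$ is an automorphism of $\D$, and we set $\tau_{l,k}=\tau_{k,l}^{-1}$ and $\tau_{k,k}={\rm id}$. By \eqref{1.1} and \eqref{2.1}, a.e.\ on $\dD$,
\begin{equation}\label{2.3}
\phi_k=\tau_{k,0}(\ze,\phi_0),\quad \ol{\psi_k}=\tau_{k,0}(\ze,\ol{\psi_0}),\quad r=\varrho(\phi_k,\ol{\psi_k}),\quad k\in\Z.
\end{equation}

\begin{lemma}\label{l2.1}
Let $K\subseteq\Z$. For $k\in K$ let $F_k(\ze,\cdot)$ be analytic near $\ol\D$ and measurable in $\ze\in\Sigma$, and put $X_k=F_k(\ze,\phi_k)-F_k(\ze,\ol{\psi_k})$. Let $v_0\ge r$ and $v_1>0$ be bounded measurable functions, defined a.e.\ on $\Sigma$, such that $|X_k|\le v_0$ and
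\begin{equation}\label{2.4}
\int_\Sigma\frac{d\mu_0}{v_1}\,\Big\|\sum_{k\in K}\xi_k\,F_k\circ\tau_{k,0}\Big\|_\cD^2\le\sum_{k\in K}|\xi_k|^2
\end{equation}
for all finitely supported sequences $\xi$. Then, for $2\le q\le\infty$ and $s=1/(q-1)$,
\[
\bigg\|\bigg\{\int_\Sigma d\mu_0\,X_k\bigg\}_k\bigg\|_{\ell^q(K)}^{1+s}\le\int_\Sigma d\mu_0\,v_0^{1-s}(v_1\Lambda)^s.
\]
\end{lemma}

\begin{proof}
The case $q=\infty$ is trivial, so we may assume $s>0$ and $r<1$ a.e.\ on $\Sigma$. Put $(\mathcal TH)_k=\int_\Sigma d\mu_0\,HX_k$. By \eqref{2.3} and \eqref{A.2},
$|\sum\xi_kX_k|\le\Lambda^{1/2}\|\sum\xi_kF_k\circ\tau_{k,0}\|_\cD$. The Cauchy--Schwarz inequality, \eqref{2.4}, and duality give the first of the bounds
\[
\|\mathcal TH\|_{\ell^2}^2\le\int_\Sigma d\mu_0\,|H|^2v_1\Lambda,\qquad
\|\mathcal TH\|_{\ell^\infty}\le\int_\Sigma d\mu_0\,|H|v_0,
\]
and the second is clear. Since $X_k=0$ where $r=0$, we may work on $\{r>0\}$. There put $R=v_1\Lambda/v_0$ and $dm=(v_0/R)\,d\mu_0$. Then $H\mapsto\mathcal T(H/R)$ is a contraction from $L^2(m)$ to $\ell^2$ and from $L^1(m)$ to $\ell^\infty$. By the Riesz--Thorin theorem it is a contraction from $L^{1+s}(m)$ to $\ell^q$. Now take $H=R\in L^1(m)$.
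\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Let $F_k$ be an automorphism of $\D$, independent of $\ze$, with $F_k(0)=-F_k(\ol{\al_k})$. By \eqref{A.1}, $|X_k|\le b(r)$. By the mean value property, $\int_\dD d\mu_0\,X_k=F_k(0)-F_k(\ol{\al_k})$, which has modulus $b(|\al_k|)$. Each $F_k\circ\tau_{k,0}$ has norm one in $\cD$, and for $k<l$,
\[
(F_l\circ\tau_{l,0},F_k\circ\tau_{k,0})_\cD=(F_l,F_k\circ\tau_{k,l})_\cD.
\]
The right-hand side is analytic for $z\in\D$ and continuous on $\ol\D$. It vanishes at $z=0$, where $\tau_{k,l}$ is constant, so its mean over $\dD$ is zero. This is the orthogonality found in \cite{Su}. Hence \eqref{2.4} holds with $\Sigma=\dD$ and $v_1=1$, and Lemma \ref{l2.1} gives \eqref{1.4}. If only $\al_0$ is nonzero, then $r=|\al_0|$, and the ratio of the two sides of \eqref{1.4} tends to $1$ as $\al_0\to0$.
\end{proof}

\section{Coordinates Adapted to a Spectral Gap}\label{s3}

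In this section we bound $\ve_k$ by integrals of the kind occurring in Lemma \ref{l2.1}.

Replacing $\al_k$ by $g^{-k}\al_k$ replaces $\phi_k(z)$ and $\psi_k(z)$ by $g^k\phi_k(gz)$ and $g^{-k}\psi_k(gz)$. By \eqref{2.2} and \eqref{2.3}, this only rotates $r$ and the diagonal spectral measures of $U$. We therefore assume the following from now on.

\begin{hypothesis}\label{h3.1}
$\Sigma=\{e^{i\theta}\,|\,2\beta\le\theta\le2\pi-2\beta\}$ with $0<\beta<\pi/2$. Thus $g=1$ and $a=\sin\beta$.
\end{hypothesis}

The positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $\beta$. For integers $n\ge0$ put
\[
L_n=2^{n+1},\quad t_n=2\beta L_n^{-2},\quad\beta_n=\beta-t_n\in[\beta/2,\beta),\quad G_n=\{e^{i\theta}\,|\,|\theta|\le2\beta_n\},
\]
and let $G$ be the closure of $\dD\setminus\Sigma$. In this section we fix $n$ with $G_n\cap\sigma_{\rm ess}(U)=\emptyset$. We write $N_n$ for the number of eigenvalues of $U$ in $G_n$, and $\ze_\pm=e^{\pm2i\beta_n}$.

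\begin{lemma}\label{l3.2}
There are a set $J_n\subset\Z$ with $\#J_n\le N_n$ and closed arcs $S_k$, $k\notin J_n$, of length in $(0,2\pi)$, such that
\begin{equation}\label{3.1}
S_{k-1}=G_n\cdot T_k(S_k)\quad\text{whenever }k-1,k\notin J_n.
\end{equation}
Here the dot denotes the set of all products.
\end{lemma}

\begin{proof}
By \eqref{2.2}, $\phi_k\psi_k$ is analytic and unimodular on an open arc containing $G_n$. As $|\phi_k\psi_k|\le|\phi_k|,|\psi_k|\le1$, the reflection principle shows the same for both factors. Their arguments are nondecreasing along $G_n$. Let $2\pi\gamma_k$ and $2\pi\gamma_k'$ be the increments of $\arg\phi_k$ and $\arg T_k(\phi_k)$ along $G_n$. Since $T_k$ is an orientation preserving homeomorphism of $\dD$,
\[
\lfloor\gamma_k'\rfloor=\lfloor\gamma_k\rfloor,\qquad\gamma_{k-1}=\gamma_k'+\mu_0(G_n).
\]
Thus $\lfloor\gamma_k\rfloor$ is nonincreasing in $k$. The function $\phi_k\psi_k$ equals $1$ at no fewer than $\lfloor\gamma_k\rfloor$ points of $G_n$, and these are eigenvalues of $U$ by \eqref{2.2}. Hence $0\le\lfloor\gamma_k\rfloor\le N_n$, and $J_n=\{k\,|\,\lfloor\gamma_k\rfloor\ne\lfloor\gamma_{k+1}\rfloor\}$ has at most $N_n$ elements.

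For $k\notin J_n$ one has $\gamma_k\notin\Z$. Let $S_k$ be the counterclockwise arc from $\phi_k(\ze_-)$ to $\phi_k(\ze_+)$. The measures of $S_k$ and $T_k(S_k)$ are the fractional parts of $\gamma_k$ and $\gamma_k'$. So the two sides of \eqref{3.1} have the same initial point and the same length.
\end{proof}

Let $\omega(w,\cdot)$ be harmonic measure for $\D$. For $S=\{e^{i\theta}\,|\,|\theta-\varphi|\le v\}$ with $0<v<\pi$, put
\[
A_S(w)=e^{iv}\,\frac{w-e^{i(\varphi-v)}}{e^{i(\varphi+v)}-w}.
\]
Up to a positive factor, this is the only M\"obius map taking $\D$ onto the upper half-plane $\C_+$ and $S$ onto $[0,\infty]$. It satisfies $\arg A_S(w)=\pi(1-\omega(w,S))$. We introduce
\[
\ka_n=A_{G_n}^{1/2},\quad\la_n=\frac{\ka_n-1}{\ka_n+1},\quad
\ka_*=\ka_n(0)=ie^{-i\beta_n},\quad\la_*=\la_n(0)=i\tan\Big(\frac\pi4-\frac{\beta_n}2\Big).
\]
Then $\ka_n$ maps $\D$ onto the first quadrant. The function $\la_n$ maps $\D$ onto the upper half of $\D$, and $\dD\setminus G_n$ onto the upper half of $\dD$. From $1-\la_n^2=4\ka_n/(1+\ka_n)^2$ and $4\la_n'=(1-\la_n^2)A_{G_n}'/A_{G_n}$ one obtains
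\begin{equation}\label{3.2}
|1-\la_n(z)^2|\asymp|\la_n'(z)|^{-1}\asymp\dist(z,\{\ze_-,\ze_+\})^{1/2},\quad z\in\ol\D\setminus\{\ze_\pm\}.
\end{equation}

The region $\Omega=\{z\in\D\,|\,\omega(z,G)<\beta/(2\pi)\}$ does not depend on $n$. It is bounded by $\Sigma$ and by a circular arc $\Gamma\subset\D$ with the same endpoints. One has $0\notin\ol\Omega$, and $1-|z|\asymp\delta(z)$ on $\Gamma$. Since $G_n\subset G$,
\begin{equation}\label{3.3}
\pi/2-\beta/4\le\arg\ka_n(z)\le\pi/2,\quad z\in\ol\Omega.
\end{equation}
As $\arg\ka_*\le\pi/2-\beta/2$, the set $\la_n(\ol\Omega)$ has distance at least $c$ from $0$, $\pm\la_*$, and $\pm1/\la_*$.

For $k\notin J_n$ let $A_k$ be any positive multiple of $A_{S_k}$, and put
\[
u_k(z,w)=\frac{A_k(w)-\ka_n(z)}{A_k(w)+\ka_n(z)}.
\]
For $\ze\in\dD\setminus G_n$, the map $u_k(\ze,\cdot)$ is an automorphism of $\D$. For $z\in\ol\Omega$, $|w|\le1$, and $|y|\le1/3$, \eqref{3.3} gives
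\begin{equation}\label{3.4}
|u_k(z,w)|\le4,\qquad|1/u_k(z,1/w)|\le4,\qquad u_k^{-1}(z,y)\in\D.
\end{equation}

\begin{lemma}\label{l3.3}
Let $k<l$ and $[k,l]\cap J_n=\emptyset$. Regard
\[
\chi_{k,l}=u_k\circ\tau_{k,l}\circ u_l^{-1},\qquad\wh\chi_{k,l}(\la,y)=1/\chi_{k,l}^{-1}(\la,1/y)
\]
as functions of $\la=\la_n(z)$ and $y$. Both extend to continuous maps $\ol\D\times\D\to\D$ which are analytic in $\D\times\D$, commute with complex conjugation, and are automorphisms of $\D$ for each $\la\in\dD$. Moreover, $\chi_{k,l}(\la_*,\cdot)$ is constant.
\end{lemma}

\begin{proof}
It suffices to take $l=k+1$. Let $S=T_l(S_l)$, so that $A_S\circ T_l$ is a positive multiple of $A_l$. Let $v$, $v'$, and $v''=v+v'<\pi$ be the half-lengths of $S$, $G_n$, and $S_k=G_n\cdot S$. With $m=A_S(w)$ and $\ka=\ka_n(z)$, a direct computation gives
\[
A_{S_k}(zw)=\frac{m\ka^2\sin v''+m\sin v+\ka^2\sin v'}{m\sin v'+\ka^2\sin v+\sin v''}.
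\]
Pass to the variable $x=(1+y)/(1-y)$. Up to multiplication by positive constants before and after, $\chi_{k,l}$ and $\wh\chi_{k,l}$ become
\[
x\mapsto\frac{P(\ka)x+1}{x+P(1/\ka)},\qquad x\mapsto\frac{P(1/\ka)x+1}{x+P(\ka)},\qquad
P(\ka)=\frac{\ka\sin v''+\ka^{-1}\sin v}{\sin v'}.
\]
These expressions have real coefficients. For $\Re x>0$ they are analytic in $\Re\ka>0$ and continuous up to the boundary. At $\ka=0,\infty$ they are positive multiples of $x$. For $\ka\in i(0,\infty)$ they are automorphisms of the right half-plane, because then $z\in\dD\setminus G_n$. By conjugation the same holds for $\ka\in-i(0,\infty)$. The minimum principle now shows that their real parts are positive for $\Re\ka>0$. The last assertion holds since $\tau_{k,l}(0,\cdot)=0$.
\end{proof}

Next we show that away from $J_n$ the Schur algorithm contracts on $\Gamma$ at the rate $\delta^{1/2}$ per step, in place of the trivial rate $\delta$. Put
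\[
\nu_n(z)=\min\big\{L_n\delta(z)^{1/2},\,L_n^2\delta(z)\big\}.
\]

\begin{lemma}\label{l3.4}
If $[k,k+L_n]\cap J_n=\emptyset$ and $z\in\Gamma$, then $\rad\tau_{k,k+L_n}(z,\cdot)\le e^{-c\nu_n(z)}$.
\end{lemma}

\begin{proof}
We claim that for any interval $[k,l]$ of length $L\le L_n$ which misses $J_n$,
\begin{equation}\label{3.5}
\rad\tau_{k,l}(z,\cdot)\le\big(1+c\min\{1,L^2\delta(z)\}\big)^{-1}.
\end{equation}
If $L_n^2\delta\le1$, the lemma follows with $L=L_n$. Otherwise we apply \eqref{3.5} to $\lfloor L_n/L\rfloor\ge cL_n\delta^{1/2}$ consecutive intervals of length $L=\lceil\delta^{-1/2}\rceil$.

To prove \eqref{3.5}, take $w_l\in\D$. For $k<j\le l$ put $w_j'=T_j(w_j)$ and $w_{j-1}=zw_j'$, and let $R=\sum_j(1-|w_j'|^2)^{-1}$. The hyperbolic derivative of $\tau_{k,l}$ at $w_l$ is
\[
\prod_j\frac{|z|(1-|w_j'|^2)}{1-|z|^2|w_j'|^2}\le\prod_j\bigg(1+\frac{1-|z|}{1-|w_j'|^2}\bigg)^{-1}\le(1+c\delta R)^{-1}.
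\]
Choose $\ze\in\{\ze_\pm\}$ with $|z-\ze|\le C(\delta+L^{-2})$. If $|z-\ze|R>1/2$, then $\delta R\ge c\min\{1,L^2\delta\}$, as required.

Otherwise, let $y_l=w_l$ and $y_{j-1}=\ze T_j(y_j)$. Since $\varrho(zw_j',\ze w_j')\le|z-\ze|/(1-|w_j'|^2)$, the triangle inequality gives $\varrho(w_j,y_j)\le1/2$ for all $j$. Hence $1-|w_j'|^2\le3(1-|y_{j-1}|^2)$. By \eqref{3.1}, $S_{j-1}$ consists of $\ze T_j(S_j)$ and a further arc of length $4\beta_n$. Conformal invariance and the lower bound for the Poisson kernel give
\[
\omega(y_{j-1},S_{j-1})-\omega(y_j,S_j)\ge c(1-|y_{j-1}|^2).
\]
Summing over $j$, we find $\sum_j(1-|w_j'|^2)\le C$. By the Cauchy--Schwarz inequality $R\ge cL^2$, which proves \eqref{3.5}.
\end{proof}

We call a function $h$ on $\Sigma$ \emph{admissible} if both $h$ and $\ol h$ are boundary values of analytic functions in $\Omega$ of modulus at most $C$.

\begin{lemma}\label{l3.5}
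There are admissible functions $h_{n,1},\dots,h_{n,8}$, depending only on $n$ and $\beta$, with the following property. If $[k-L_n,k+L_n]\cap J_n=\emptyset$, then $A_k$ can be chosen so that
\begin{equation}\label{3.6}
\ve_k\le Ct_n+C\sum_{m=1}^8\sum_{j=1}^2\bigg|\int_\Sigma d\mu_0\,h_{n,m}\big[u_k(\ze,\phi_k)^j-u_k(\ze,\ol{\psi_k})^j\big]\bigg|.
\end{equation}
\end{lemma}

\begin{proof}
Write $L=L_n$, fix any choice of $A_{k\pm L}$, and put
\[
f(\la)=\chi_{k,k+L}(\la,0),\qquad p(\la)=\wh\chi_{k-L,k}(\la,0).
\]
By Lemma \ref{l3.3} these are Schur functions with real Taylor coefficients $f_j$ and $p_j$. Rescaling $A_k$ rescales $(1+f)/(1-f)$, so we can choose $A_k$ with $f_0=0$. For $z\in\D$,
\begin{equation}\label{3.7}
f(\la_n(z))=u_k(z,\wt\phi(z)),\qquad p(\la_n(z))=1/u_k(z,1/\wt\psi(z)),
\end{equation}
where
\begin{equation}\label{3.8}
\wt\phi=\tau_{k,k+L}\big(z,A_{k+L}^{-1}(\ka_n)\big),\qquad
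\wt\psi=\wh\tau_{k-L,k}\big(z,1/A_{k-L}^{-1}(-\ka_n)\big).
\end{equation}
The second arguments in \eqref{3.8} lie in $\D$. Since $L\ge2$,
\begin{equation}\label{3.9}
\wt\phi(0)=0,\qquad\wt\phi'(0)=-\ol{\al_{k+1}},\qquad\wt\psi(0)=\al_k.
\end{equation}
On $\dD$ define $Y_j(\la)=(1-\la^{-2})\big(f(\la)^j-\ol{p(\la)}{}^j\big)$, and let
\[
E=\sum_{j=1}^2\sum_H\bigg|\int_\dD d\mu_0\,HY_j\bigg|,\qquad
H\in\bigg\{1,\ \frac\la{\la-\la_*},\ \frac\la{(\la-\la_*)^2},\ \frac1{1-\ol{\la_*}\la}\bigg\}.
\]

First, we prove $\ve_k\le C(E+t_n)$. As $\ve_k\le3$, we may assume that $E$ is small. Let $\cP$ be the projection onto nonnegative frequencies. Comparing Fourier coefficients, one finds
\begin{align*}
f_1^2+p_0^2&=-\textstyle\int d\mu_0\,Y_2,\\
(1-\la^2)f&=f_1\la-p_0\la^2-\la^2\,\cP Y_1,\\
(1-\la^2)p&=p_0-f_1\la+\textstyle\int d\mu_0\,Y_1-\cP\ol{Y_1}.
\end{align*}
Since $f_1$ and $p_0$ are real, both are $O(E^{1/2})$. The numbers $(\cP Y_1)(\la_*)$, $(\cP Y_1)'(\la_*)$, and $(\cP\ol{Y_1})(\la_*)$ have modulus at most $E$. Put
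\[
\Pi(\ka)=\tfrac12\big[f_1(\ka^2-1)-p_0(\ka-1)^2\big]=\pi_0+\pi_1\ka+\pi_2\ka^2.
\]
With $\ka=(1+\la)/(1-\la)$, it follows that at $\la=\la_*$,
\begin{align*}
A_k(\wt\phi)&=\ka\,\frac{1+f}{1-f}=\ka+\Pi(\ka)+O(E),\\
A_k(1/\wt\psi)&=-\ka\,\frac{1+p}{1-p}=-\ka+\Pi(-\ka)+O(E),
\end{align*}
and the first relation may be differentiated once. The real M\"obius map $\mathcal L(x)=((1+\pi_1)x+\pi_0)/(1-\pi_2x)$ preserves $\C_+$ and equals $x+\Pi(x)+O(E)$ for $|x|\le2$. Hence $B=\mathcal L^{-1}\circ A_k$ maps $\D$ onto $\C_+$ and, by \eqref{3.9},
\[
B(0)=\ka_*+O(E),\quad-\ol{\al_{k+1}}B'(0)=\ka_n'(0)+O(E),\quad B(1/\al_k)=-\ka_*+O(E).
\]
Now $B^{-1}(x)=e^{i\vartheta}(x-B(0))/(x-\ol{B(0)})$ for some real $\vartheta$, and $\ka_n'(0)=-i\ka_*\sin2\beta_n$. Therefore
\begin{align*}
\ol{\al_{k+1}}&=-e^{i\vartheta}\frac{\ka_n'(0)}{\ka_*-\ol{\ka_*}}+O(E)=e^{i\vartheta}\ka_*\sin\beta_n+O(E),\\
\al_k&=e^{-i\vartheta}\frac{\ka_*+\ol{\ka_*}}{2\ka_*}+O(E)=e^{-i\vartheta}\ol{\ka_*}\sin\beta_n+O(E).
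\end{align*}
This gives $\ve_k\le C(E+t_n)$.

Next, we bound $E$ by the right-hand side of \eqref{3.6}. Since $Y_j(\ol\la)=\ol{Y_j(\la)}$, the integral of $HY_j$ over the lower half-circle is the conjugate of the integral of $H^\#Y_j$ over the upper one, where $H^\#(\la)=\ol{H(\ol\la)}$. On the upper half-circle we substitute $\la=\la_n(\ze)$ and use $|\la_n'|=\ze\la_n'/\la_n$. Thus $E$ is bounded by a sum of terms
\[
\bigg|\int_{\dD\setminus G_n}d\mu_0\,h\,\big[f(\la_n)^j-\ol{p(\la_n)}{}^j\big]\bigg|,\qquad
h=H(\la_n)(1-\la_n^{-2})\,\ze\la_n'/\la_n,
\]
where $H$ now runs through eight rational functions with poles in $\{\pm\la_*,\pm1/\la_*\}$. These $h$ are the functions $h_{n,m}$. One has $\ol h=H^\#(1/\la_n)(1-\la_n^2)\ze\la_n'/\la_n$. By \eqref{3.2} and the sentence following \eqref{3.3}, $h$ is admissible and $|h|\le C$ on $\dD\setminus G_n$. In particular, restricting the integral to $\Sigma$ costs $O(t_n)$.

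By \eqref{3.4}, the function $u_k(z,\wt\phi)^j-u_k(z,\phi_k)^j$ is bounded and analytic in $\Omega$. Both $\wt\phi(z)$ and $\phi_k(z)$ lie in $\tau_{k,k+L}(z,\D)$. So by \eqref{A.3} and Lemma \ref{l3.4} this function is $O(e^{-c\nu_n})$ on $\Gamma$. Moving the contour from $\Sigma$ to $\Gamma$, we see that its integral against $h\,d\mu_0$ has modulus at most
\[
C\int_\Gamma|dz|\,e^{-c\nu_n(z)}\le CL_n^{-2}\le Ct_n.
\]
The same argument, with $\ol h$ and $\wh\tau_{k-L,k}$, replaces $p(\la_n)$ by $1/u_k(z,1/\psi_k)$. On $\Sigma$ the conjugate of the latter function is $u_k(\ze,\ol{\psi_k})$. In view of \eqref{3.7}, this proves \eqref{3.6}.
\end{proof}

\section{The Borg-Type Inequality for a Proper Arc}\label{s4}

In this section we apply Lemma \ref{l3.5} with a value of $n$ that depends on the site, and prove Theorem \ref{t1.2}.

Fix $n_*$ with $G_{n_*}\cap\sigma_{\rm ess}(U)=\emptyset$. For $n\le n_*$ put $Z_n=J_0\cup\dots\cup J_n$. The condition
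\begin{equation}\label{4.1}
\dist(k,Z_n)>4L_n
\end{equation}
becomes stronger as $n$ grows. Let $K$ be the set of sites satisfying it for $n=0$. For $k\in K$, let $n(k)$ be the largest $n\le n_*$ for which it holds, and let $u_k$ be the function provided by Lemma \ref{l3.5} with $n=n(k)$. For $k\notin K$ put $n(k)=0$.

In $\Omega$ one has $|\arg(-A_G)|<\pi/4$. So $\cN=(2-A_G-1/A_G)^{-1}$ is analytic there, with $\Re\cN>0$ and $|\cN|\asymp\delta$, and $\cN\ge0$ on $\Sigma$. The cutoff $\Theta_n=1-\exp(-\cN/t_n)$ is therefore real on $\Sigma$ and satisfies
\begin{equation}\label{4.2}
|\Theta_n|\le C\min\{1,L_n^2\delta\}\ \text{ in }\ol\Omega,\qquad\int_\Sigma d\mu_0\,|1-\Theta_n|\le Ct_n.
\end{equation}
For $m\in\{1,\dots,8\}$ and $j\in\{1,2\}$ define
\begin{equation}\label{4.3}
F_k(\ze,w)=\Theta_{n(k)}(\ze)\,h_{n(k),m}(\ze)\,u_k(\ze,w)^j,\quad k\in K.
\end{equation}

\begin{lemma}\label{l4.1}
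For each $m$ and $j$, the functions \eqref{4.3} satisfy \eqref{2.4} with $v_1=C\delta^{1/2}$, where $C$ does not depend on $n_*$.
\end{lemma}

\begin{proof}
We estimate the norm of $\sum\xi_kF_k\circ\tau_{k,0}$ in the space $\mathcal H=L^2(\Sigma,\cN^{-1/2}d\mu_0;\cD)$. A \emph{cell} is a nonempty set
\[
Q=\{k\in K\,|\,n(k)=n,\ \lfloor k/L_n\rfloor=N\},\quad 0\le n\le n_*,\ N\in\Z.
\]
We write $L_Q,\nu_Q,\Theta_Q$ for $L_n,\nu_n,\Theta_n$, and put $\|\xi\|_Q^2=\sum_{k\in Q}|\xi_k|^2$ and $\wh Q=[\min Q-L_Q,\max Q+L_Q]$. Every point of $\wh Q$ is within distance $L_Q$ of $Q$, so $\wh Q\cap J_n=\emptyset$.

Divide the cells into six classes according to $n$ mod $2$ and $N$ mod $3$. Within a class the intervals $\wh Q$ are pairwise disjoint. This is clear for equal $n$. If $n(k)=n$ and $n(l)=n'\ge n+2$, then $\dist(k,Z_{n+1})\le4L_{n+1}\le2L_{n'}$ and $\dist(l,Z_{n+1})>4L_{n'}$. Hence $|k-l|>2L_{n'}$, which gives disjointness in this case too. By the triangle inequality we may assume that $\xi$ is supported on finitely many cells of one class.

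First, consider a single cell $Q$. Let $l=\max Q$ and $\chi_{l,l}={\rm id}$. By conformal invariance of $\cD$,
\[
\Big\|\sum_{k\in Q}\xi_kF_k\circ\tau_{k,0}\Big\|_\cD=|\Theta_nh_{n,m}|\,\Big\|\sum_{k\in Q}\xi_k\,\chi_{k,l}(\la_n,\cdot)^j\Big\|_\cD\quad\text{on }\Sigma.
\]
For $k<k'$ in $Q$ and $\la\in\dD$, one has $\|\chi_{k,l}^j\|_\cD^2=j$ and $(\chi_{k',l}^j,\chi_{k,l}^j)_\cD=(y^j,\chi_{k,k'}^j)_\cD$, where $j$ is an ordinary power. By Lemma \ref{l3.3}, the last expression is analytic for $\la\in\D$, continuous on $\ol\D$, and zero at $\la_*$. So the functions $\chi_{k,l}^j$ are orthogonal with respect to the measure $\omega(\la_*,\cdot)\asymp\mu_0$. By \eqref{4.2} and \eqref{3.2},
\[
|\Theta_nh_{n,m}|^2\cN^{-1/2}\le C(\delta+t_n)^{-1/2}\le C|\la_n'|\quad\text{on }\Sigma.
\]
Substituting $\la=\la_n(\ze)$ and enlarging the domain of integration to $\dD$, we obtain
\begin{equation}\label{4.4}
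\Big\|\sum_{k\in Q}\xi_kF_k\circ\tau_{k,0}\Big\|_{\mathcal H}^2\le C\|\xi\|_Q^2.
\end{equation}

Next, order the cells from left to right, and let $k\in Q$ and $l\in Q'$ with $Q<Q'$. On $\Sigma$,
\[
(F_l\circ\tau_{l,0},F_k\circ\tau_{k,0})_\cD=\Theta_Q\Theta_{Q'}\,h_{n(k),m}\ol{h_{n(l),m}}\,\big(y^j,(u_k\circ\tau_{k,l}\circ u_l^{-1})^j\big)_\cD.
\]
The last factor is $j$ times the $j$th Taylor coefficient at $y=0$. By \eqref{3.4} and Cauchy's formula on $|y|=1/3$, it extends to a bounded analytic function in $\Omega$. By \eqref{A.3} it is $O(\rad\tau_{k,l})$ on $\Gamma$. For every cell $Q''$ with $Q\le Q''\le Q'$, the interval $[k,l]$ contains a subinterval of $\wh{Q''}$ of length $L_{Q''}$. Lemma \ref{l3.4} therefore gives
\[
\rad\tau_{k,l}\le\exp\Big(-c\sum_{Q\le Q''\le Q'}\nu_{Q''}\Big)\quad\text{on }\Gamma.
\]
We move the contour from $\Sigma$ to $\Gamma$, which is permitted since $\cN^{-1/2}=O(\delta^{-1/2})$ at the two corners. With $a_Q(z)=|\Theta_Q(z)|L_Q^{1/2}\|\xi\|_Q$, the total contribution of pairs of distinct cells is then at most
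\begin{equation}\label{4.5}
C\int_\Gamma\frac{|dz|}{\delta^{1/2}}\sum_{Q<Q'}a_Qa_{Q'}\exp\Big(-c\sum_{Q\le Q''\le Q'}\nu_{Q''}\Big).
\end{equation}

Fix $z\in\Gamma$ and lay intervals $I_Q\subset\mathbb R$ of length $\nu_Q$ end to end, in the order of the cells. For $x\in I_Q$ and $x'\in I_{Q'}$, the sum in the exponent is at least $(|x-x'|+\nu_Q+\nu_{Q'})/2$. Let $\Phi=a_Q\nu_Q^{-1}e^{-c\nu_Q/2}$ on $I_Q$, and $\Phi=0$ elsewhere. By Young's inequality, the double sum in \eqref{4.5} is at most
\[
\iint dx\,dx'\,\Phi(x)\Phi(x')e^{-c|x-x'|/2}\le C\int dx\,\Phi(x)^2=C\sum_Qa_Q^2\,\nu_Q^{-1}e^{-c\nu_Q}.
\]
Finally, the substitution $x=L_n\delta^{1/2}$ and \eqref{4.2} give
\[
L_n\int_\Gamma\frac{|dz|}{\delta^{1/2}}\,\frac{|\Theta_n|^2e^{-c\nu_n}}{\nu_n}\le
C\int_0^\infty dx\,\frac{\min\{1,x^4\}}{\min\{x,x^2\}}\,e^{-c\min\{x,x^2\}}\le C.
\]
Hence \eqref{4.5} is at most $C\sum_Q\|\xi\|_Q^2$. Together with \eqref{4.4}, this proves the lemma.
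\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $X_k^{m,j}$ be the functions that Lemma \ref{l2.1} associates with \eqref{4.3}. By \eqref{2.3} and \eqref{A.1}, $|X_k^{m,j}|\le Cr$. Put $x_k=\sum_{m,j}|\int_\Sigma d\mu_0\,X_k^{m,j}|$ for $k\in K$, and $x_k=0$ otherwise. Lemma \ref{l3.5}, \eqref{4.2}, and the trivial bound $\ve_k\le3\le Ct_0$ give
\begin{equation}\label{4.6}
\ve_k\le Ct_{n(k)}+Cx_k,\quad k\in\Z.
\end{equation}
By Lemmas \ref{l2.1} and \ref{l4.1}, $\|x\|_{\ell^q}$ is bounded by the first term on the right of \eqref{1.3}, uniformly in $q$ and $n_*$. It remains to estimate $t_{n(k)}$. We use that $\dist(z,\Sigma)\ge t_n$ for $z\in G_n$.

Let $q<\infty$. We may assume that the trace in \eqref{1.3} is finite. Then $\sigma_{\rm ess}(U)\subseteq\Sigma$, so $n_*$ is arbitrary. For $n<n_*$, every $k$ with $n(k)=n$ violates \eqref{4.1} at level $n+1$. There are at most $CL_n\#Z_{n+1}\le Ct_n^{-1/2}\sum_{m\le n+1}N_m$ such sites. Summing two geometric series, we obtain
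\[
\sum_{k:\,n(k)<n_*}t_{n(k)}^q\le C4^q\sum_{m\ge0}N_mt_m^{q-1/2}\le C4^q\tr\big(\dist(U,\Sigma)^{q-1/2}\big).
\]
Now take the $\ell^q$-norm of \eqref{4.6} over a finite set of sites, let $n_*\to\infty$, and then let the set increase to $\Z$.

Let $q=\infty$ and $D=\|\dist(U,\Sigma)\|$. If $D\ge t_0$, there is nothing to prove. Otherwise take any $n_*$ with $t_{n_*}>D$. Then $G_{n_*}\cap\sigma(U)=\emptyset$, so $n(k)=n_*$ for all $k$. The infimum of these $t_{n_*}$ is at most $4D$, and \eqref{1.3} follows from \eqref{4.6}.
\end{proof}

\section{Half-Lattice Operators and Optimality of the Exponents}\label{s5}

In this section we prove Corollary \ref{c1.4} and show that Theorem \ref{t1.2} is sharp. Both arguments use constant coefficients.

The sequence $\al_k\equiv\sin\beta$ has spectrum $\Sigma$. A perturbation of bounded rank changes the number of eigenvalues in any arc by a bounded amount. In particular, the half-lattice operators with coefficients $\sin\beta$ have finitely many eigenvalues outside $\Sigma$. Let $\tau^\beta(\ze,w)=\ze(w-\sin\beta)/(1-w\sin\beta)$. For $\ze=e^{i\theta}$ with $2\beta<\theta<2\pi-2\beta$, this map has exactly one fixed point $w_\beta$ in $\ol\D$. Solving the quadratic equation gives
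\begin{equation}\label{5.1}
|w_\beta|+|w_\beta|^{-1}=2\sin(\theta/2)/\sin\beta,\quad\text{hence}\quad1-|w_\beta|\asymp\delta^{1/2}.
\end{equation}
By \eqref{2.3}, $\phi_N=w_\beta$ if $\al_k=\sin\beta$ for $k>N$, and $\ol{\psi_0}=w_\beta$ if $\al_k=\sin\beta$ for $k\le0$.

\begin{proof}[Proof of Corollary \ref{c1.4}]
Assume Hypothesis \ref{h3.1} and put $\al_k=\sin\beta$ for $k\le0$. Then $U$ is a finite rank perturbation of the direct sum of two half-lattice operators. The left one has constant coefficients, and the right one has simple spectrum $\supp(\mu)$. So the trace in \eqref{1.3} is finite. Since $\mu'=(1-|\phi_0|^2)/|1-\phi_0|^2$, \eqref{5.1} gives
\[
1-r^2=\frac{(1-|\phi_0|^2)(1-|\psi_0|^2)}{|1-\phi_0\psi_0|^2}\ge c\,\mu'\,|1-\phi_0|^2\delta^{1/2}\quad\text{a.e.\ on }\Sigma.
\]
Both $\ln|1-\phi_0|$ and $\ln\delta$ are integrable, so the integral in \eqref{1.3} is finite too.
\end{proof}

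\begin{theorem}\label{t5.1}
Let $\Sigma\ne\dD$, $1\le q<\infty$, and $e_1,e_2,e_3>0$. Suppose that $\|\ve\|_{\ell^q}\to0$ along every sequence of CMV operators for which
\begin{equation}\label{5.2}
\int_\Sigma d\mu_0\,\delta^{e_1}\Lambda^{e_2}+\tr\big(\dist(U,\Sigma)^{e_3}\big)\to0.
\end{equation}
Then $1+e_1\le e_2(q-1/2)$ and $e_3\le q-1/2$.
\end{theorem}

Since $r\le1$, Theorem \ref{t1.2} shows that the supposition holds for $q\ge2$ and $(e_1,e_2,e_3)=(s/2,s,q-1/2)$. For these values both inequalities are equalities.

\begin{proof}
In this proof constants may also depend on the exponents. For small real $\eta\ne0$ put $N=2\lceil|\eta|^{-q}\rceil$. Let $\al_k=\sin(\beta+\eta)$ for $1\le k\le N$, and $\al_k=\sin\beta$ otherwise. Then $\|\ve\|_{\ell^q}\ge c$.

The spectrum of $U$ lies within distance $C|\eta|$ of $\Sigma$. Up to a perturbation of bounded rank, $U$ is the direct sum of two half-lattice operators with coefficients $\sin\beta$ and the $N\times N$ periodic CMV matrix with coefficients $\sin(\beta+\eta)$. The eigenvalues $e^{i\theta}$ of this matrix have multiplicity at most two and satisfy $\cos(\theta/2)=\cos(\beta+\eta)\cos(2\pi j/N)$ for some $j\in\Z$. Hence
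\begin{equation}\label{5.3}
\tr\big(\dist(U,\Sigma)^{e_3}\big)\le\begin{cases}C\eta^{e_3},&\eta>0,\\ CN|\eta|^{e_3+1/2},&\eta<0.\end{cases}
\end{equation}

On $\Sigma$, $r$ is the $\varrho$-distance from $w_\beta$ to its image under the $N$th iterate of $\tau^{\beta+\eta}$. Conjugate $\tau^{\beta+\eta}$ by an automorphism taking $w_\beta$ to $0$, and represent the result by a matrix in $SU(1,1)$ with half-trace $\Delta=\cos(\theta/2)/\cos(\beta+\eta)$. Its off-diagonal entry $B$ vanishes for $\eta=0$, so $|B|\le C|\eta|\delta^{-1/2}$ by \eqref{5.1}. In terms of the Chebyshev polynomial of the second kind,
\[
\Lambda=\ln\big(1+|B|^2\,\mathsf U_{N-1}(\Delta)^2\big).
\]
If $\eta<0$, or if $\delta\ge C_0\eta$ with $C_0$ large, then $|\mathsf U_{N-1}(\Delta)|\le(1-\Delta^2)^{-1/2}\le C\delta^{-1/2}$. Otherwise $|\Delta|\le1+C\eta$ and $|\mathsf U_{N-1}(\Delta)|\le N\exp(CN\eta^{1/2})$. Thus $\Lambda\le C\ln(1+|\eta|/\delta)$, with an additional term $CN\eta^{1/2}$ when $\eta>0$ and $\delta<C_0\eta$. As $\eta\to0$, this gives
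\begin{equation}\label{5.4}
\int_\Sigma d\mu_0\,\delta^{e_1}\Lambda^{e_2}\le\begin{cases}o(1)+C\eta^{1+e_1-e_2(q-1/2)},&\eta>0,\\ o(1),&\eta<0.\end{cases}
\end{equation}
If $1+e_1>e_2(q-1/2)$, then \eqref{5.3} and \eqref{5.4} yield \eqref{5.2} as $\eta\downarrow0$. If $e_3>q-1/2$, they yield \eqref{5.2} as $\eta\uparrow0$. Either case contradicts $\|\ve\|_{\ell^q}\ge c$.
\end{proof}

\appendix
\section{Basic Facts on M\"obius Maps and the Dirichlet Space}\label{A}

This appendix collects three elementary tools.

For $x,y\in\ol\D$ with $x\ol y\ne1$, let $\varrho(x,y)=|x-y|/|1-x\ol y|$. This quantity is invariant under automorphisms of $\D$, and it is a metric on $\D$. With $t=|x-y|$,
\[
|1-x\ol y|^2=t^2+(1-|x|^2)(1-|y|^2)\le t^2+(1-t^2/4)^2=(1+t^2/4)^2.
\]
Since $b$ is the inverse of $t\mapsto t/(1+t^2/4)$ on $[0,2]$, it follows that
\begin{equation}\label{A.1}
|x-y|\le b(\varrho(x,y)),\quad\text{with equality if }y=-x.
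\end{equation}

The Dirichlet space $\cD$ consists of analytic functions on $\D$, modulo constants, with the scalar product
\[
(F,H)_\cD=\frac1\pi\int_\D d^2w\,\ol{F'(w)}H'(w)=\sum_{j\ge1}j\,\ol{F_j}H_j,
\]
where $F_j$ and $H_j$ are the Taylor coefficients. Composition with an automorphism of $\D$ is unitary on $\cD$. By the Cauchy--Schwarz inequality, for $x,y\in\D$,
\begin{equation}\label{A.2}
|F(x)-F(y)|^2\le\|F\|_\cD^2\sum_{j\ge1}\frac{|x^j-y^j|^2}j=-\|F\|_\cD^2\,\ln\big(1-\varrho(x,y)^2\big).
\end{equation}

Finally, a M\"obius map $\tau$ with $\tau(\ol\D)\subset\D$ can be written as $\tau(w)=B_1(R\,B_2(w))$, where $B_1,B_2$ are automorphisms of $\D$ and $0<R<1$. We put $\rad\tau=R$. This number is the supremum of the hyperbolic derivative $|\tau'(w)|(1-|w|^2)/(1-|\tau(w)|^2)$, so it is submultiplicative under composition. The map $w\mapsto1/\tau^{-1}(1/w)$ has the same radius. If $F$ is bounded and analytic in $\D$, Schwarz's lemma gives
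\begin{equation}\label{A.3}
|F(\tau(w_1))-F(\tau(w_2))|\le4\|F\|_\infty\rad\tau,\quad w_1,w_2\in\D.
\end{equation}

\end{document}
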